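\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\qed}{\hfill$\Box$}
\title{Global Minima of Body-and-Hinge Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary body-and-hinge chain in $\R^3$ with two marked points, we give a formula for the minimum distance between the points and a necessary and sufficient condition for a configuration to attain it. This extends the Global Maximum Theorem of Borcea and Streinu to both extremes. At a non-zero global minimum, the line through the marked points meets the hinges in their natural order with at most one break. Deciding whether the minimum is zero is NP-hard. In dimension four and higher, we show that the maximum theorem needs an additional hypothesis, without which the maximum is NP-hard as well.
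\end{abstract}

\section*{Introduction}

This paper continues the study of extremal configurations begun by Borcea and Streinu in \cite{BS}.

A body-and-hinge chain in $\R^d$ is a sequence of $n+1$ rigid bodies, in which consecutive bodies rotate freely about a common affine subspace of codimension two. These subspaces are the hinges $A_1,\dots,A_n$. A point $o$, the {\em head}, is marked on the first body and a point $e$, the {\em tail}, on the last. The largest and smallest values of $|e-o|$ are the {\em maximum reach} $M$ and the {\em minimum reach} $\mu$. For $d=3$ this is the general robot arm with revolute joints, without joint limits or collision constraints, and $\mu=0$ says that the arm can reach the point $o$.

The Global Maximum Theorem of \cite{BS} characterizes the configurations attaining $M$: the segment from $o$ to $e$ meets the hinges in their natural order. Correspondingly, $M$ is the length of the shortest polygonal arc through the hinges. For panel-and-hinge chains, where consecutive hinges lie in a hyperplane, \cite{BS} gives a similar criterion for a non-zero minimum. The segment is replaced by the {\em exterior arc}, the closed arc of the projective line which runs from $o$ to $e$ through infinity. It is observed there that this criterion fails for general bodies.

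Later exact results concern polygonal chains, whose consecutive hinges intersect. Their extremal reaches are computable in polynomial time \cite{BS2}; see also \cite{BO,BS1,BS3}. The problem was known to be NP-hard when only flat configurations are admitted \cite{So}. For skew hinges there are numerical descriptions of the workspace and its voids \cite{CL} and convex relaxations \cite{G}, but we know of no earlier characterization of the minimum, or determination of its complexity.

We show that in $\R^3$ a minimum which violates the ordering criterion is always caused by a {\em single} body. To each pair of skew hinges $A_k,A_{k+1}$ we attach a number $\lambda_k$, defined in (\ref{lambda}) from edge lengths of polygonal arcs. We let $\ell$ be the supremum of the amounts by which one edge of an arc $o\,a_1\dots a_n\,e$, with $a_i\in A_i$, exceeds the sum of the others, with $\ell=0$ if this never happens.

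{\bf Global Minimum Theorem:}\ {\em For every body-and-hinge chain in $\R^3$,
$$\mu=\max\big(\{\ell\}\cup\{\lambda_k:\ A_k,A_{k+1}\ \mbox{skew}\}\big).$$
A configuration with $r=|e-o|>0$ is a global minimum if and only if one of the following holds:

(i) the exterior arc meets $A_1,\dots,A_n$ in their natural order;

(ii) for some skew pair $A_k,A_{k+1}$, the exterior arc meets each of the two sequences $A_1,\dots,A_k$ and $A_{k+1},\dots,A_n$ in its natural order, and $\lambda_k\ge r$.}

No genericity is assumed, and the points of an ordered sequence may coincide. The proof, in Sections 1 and 2, yields the three-dimensional maximum theorem along the way.

The formula for $M$ is a convex program. In Section 3 we prove that nothing equally tractable exists for $\mu$, unless P${}={}$NP: {\em deciding whether a revolute arm in $\R^3$ can reach a given point is NP-hard} (Theorem \ref{hard}).

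The last section treats higher dimensions. The maximum theorem is stated in \cite{BS} for every $d$, but for $d\ge4$ it fails on an open set of chains. We give a hypothesis under which it holds, and show that in general the maximum is NP-hard too.

\section{A four-dimensional relaxation for chains with two marked points}

Until Section 4, chains are in $\R^3$. We shall let them move in $\R^4$, with the hinges remaining lines. Gaining convexity by adding dimensions is familiar in distance geometry and has been used for inverse kinematics, for instance in \cite{G}. Our task is to determine exactly what is lost.

\subsection{Set-up}

Fix a configuration. A {\em transversal} is a polygonal arc $o\,a_1\dots a_n\,e$ with $a_i\in A_i$. Let $L$ be the infimum of the lengths of transversals, and let $\ell$ be as above. We call $[\ell,L]$ the {\em interval} of the chain $(o;A_1,\dots,A_n;e)$. It does not depend on the configuration, because each edge of a transversal belongs to one body. For $n=0$ it consists of the number $|e-o|$.

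Identify $\R^3$ with $\R^3\times\{0\}\subset\R^4$. Let $G_i$ and $\tilde G_i$ be the groups of rotations of $\R^3$ and of $\R^4$ which fix $A_i$ pointwise. For $0\le k\le n$ put
$$V_k=G_{k+1}\cdots G_n\,e,\qquad \tilde V_k=\tilde G_{k+1}\cdots\tilde G_n\,e,\qquad \bar V_k=\tilde V_k\cap\R^3 .$$
Define $U_k=G_k\cdots G_1\,o$, $\tilde U_k$ and $\bar U_k$ in the same way from the other end. Then $U_k$ and $V_k$ are the sets of positions of head and tail when the body following the $k$-th hinge is held fixed. Hence
$$\mu={\rm dist}(U_k,V_k)\quad\mbox{for every }k .$$
All these sets are compact, and $U_k,V_k,\tilde U_k,\tilde V_k$ are connected. We have $U_k\subset\bar U_k$ and $V_k\subset\bar V_k$.

We use the standard lifting to a paraboloid. For $x=(x',x_4)\in\R^4$ put $\hat x=(x',|x|^2)$. The lifts fill the convex set ${\cal P}=\{(x',s):s\ge|x'|^2\}$, and $\hat x\in\partial{\cal P}$ exactly when $x\in\R^3$. Call a subset of $\R^4$ {\em lift-convex} if it is the full preimage of a convex subset of ${\cal P}$.

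If $A_i$ passes through $c_i$ with unit direction $v_i$, put
$$\pi_i(x)=\big(\langle x-c_i,v_i\rangle,\ |x-c_i|^2\big)\in\R^2 .$$
This is an affine function of $\hat x$. Its fibers in $\R^4$ are the orbits of $\tilde G_i$, and its fibers in $\R^3$ are the orbits of $G_i$. Since $\{e\}$ is lift-convex and $\tilde V_{i-1}=\pi_i^{-1}\pi_i(\tilde V_i)$, every $\tilde V_k$ is lift-convex.

Two observations will be used repeatedly.

(A) Given a plane in $\R^3$, any point of $\R^4$ can be brought into $\R^3$ by a rotation about that plane. If $A_i$ and $A_{i+1}$ are coplanar, this can therefore be done within $\tilde G_i\cap\tilde G_{i+1}$.

(B) If $A_i$ and $A_{i+1}$ are skew, then $v_i$, $v_{i+1}$, $c_{i+1}-c_i$ are independent. The four components of $(\pi_i,\pi_{i+1})$ are then affine coordinates on the space containing ${\cal P}$.

\subsection{The relaxed workspace}

The next two lemmas apply to any chain, hence also to subchains and reversed chains.

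\begin{lemma}\label{range}
The set of distances from $o$ to the points of $\tilde V_0$ is $[\ell,L]$. The same is true for $\bar V_0$.
\end{lemma}

\pf The case $n=0$ is trivial. The second assertion follows from the first by (A), applied to a plane containing $o$ and $A_1$. We prove the first by induction.

The sphere $S\subset\R^4$ with center $o$ and radius $r\ge0$ is lift-convex. It misses $\tilde V_0$ exactly when the compact convex sets $\pi_1(S)$ and $\pi_1(\tilde V_1)$ are disjoint. In that case they are strictly separated by a linear function, which we may take to have a non-zero coefficient on the second coordinate. Up to scale and an additive constant, this function is $|x-b|^2$ for some $b\in A_1$.

Thus $S$ meets $\tilde V_0$ if and only if, for every $b\in A_1$, the distances from $b$ to $S$ and from $b$ to $\tilde V_1$ have a common value. By induction, the latter distances form the interval $[\ell(b),L(b)]$ of $(b;A_2,\dots,A_n;e)$. The condition becomes
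$$\big|\,r-|o-b|\,\big|\le L(b),\qquad r+|o-b|\ge\ell(b)\qquad\mbox{for all }b\in A_1 .$$
This says that, for every transversal, $r$ is at most its length and at least any one edge minus the sum of the others. That is, $\ell\le r\le L$. \qed

\begin{lemma}\label{boundary}
The boundary of $\bar V_k$ in $\R^3$ is contained in $V_k$.
\end{lemma}

\pf Let $x_k\in\bar V_k\setminus V_k$. Choose $x_{k+1},\dots,x_n=e$ with $x_{i-1}\in\tilde G_ix_i$. By (A), we may assume that $x_i\in\R^3$ whenever $A_i$ and $A_{i+1}$ are coplanar. Since $x_k\notin V_k$, there is a first index $i$ with $x_i\notin\R^3$. Then $k<i<n$, the hinges $A_i,A_{i+1}$ are skew, and $\hat x_i$ is interior to ${\cal P}$.

By (B), for every $z\in\R^3$ near $x_{i-1}$ there is $z'\in\R^4$ with $\pi_i(z')=\pi_i(z)$ and $\pi_{i+1}(z')=\pi_{i+1}(x_i)$. Then $z'\in\tilde V_i$ and $z\in\bar V_{i-1}$. So $x_{i-1}$ is interior to $\bar V_{i-1}$. Finally, $x_k=gx_{i-1}$ for some $g\in G_{k+1}\cdots G_{i-1}$, and $g\bar V_{i-1}\subset\bar V_k$. Hence $x_k$ is interior to $\bar V_k$. \qed

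A point of $\bar V_0$ farthest from $o$ lies on the boundary. So does a nearest point, if $o\notin\bar V_0$. This gives the following corollary, whose first assertion is the formula of \cite{BS}.

\begin{corollary}\label{ends}
We have $M=L$ and $\mu\ge\ell$. If $\ell>0$, then $\mu=\ell$.
\end{corollary}

\subsection{Ordered configurations}

\begin{proposition}\label{order}
Let $r=|e-o|>0$. The segment from $o$ to $e$ meets the hinges in their natural order if and only if $r=L$. The exterior arc does so if and only if $r=\ell$.
\end{proposition}

\pf For a unit vector $\nu\in\R^3$ and $\kappa\in\R$, put
$$Z(\kappa)=\{x\in\R^4:\ 2\langle x-e,\nu\rangle+\kappa|x-e|^2\le0\},\qquad c(\kappa)=e-\nu/\kappa ,$$
where $c(0)$ is the point at infinity in the direction $\nu$. Put also $Z(\infty)=\{e\}$ and $c(\infty)=e$. The sets $Z(\kappa)$ decrease as $\kappa$ increases. The set $Z(\kappa)$ is $\tilde G_i$-invariant exactly when $c(\kappa)\in A_i$, projectively.

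We claim that $\tilde V_0\subset Z(\kappa_0)$ if and only if there are $\kappa_0\le\kappa_1\le\dots\le\kappa_n\le\infty$ with $c(\kappa_i)\in A_i$ for $i\ge1$.

Given such numbers, $\tilde V_i\subset Z(\kappa_i)$ implies $\tilde V_{i-1}\subset Z(\kappa_i)\subset Z(\kappa_{i-1})$. Starting from $i=n$, this proves sufficiency.

For necessity it is enough, by induction, to find $\kappa_1\ge\kappa_0$ with $c(\kappa_1)\in A_1$ and $\tilde V_0\subset Z(\kappa_1)$, since $\tilde V_1\subset\tilde V_0$. If $\tilde V_0=\{e\}$, take $\kappa_1=\infty$. Otherwise $\kappa_0$ is finite. The complement $W$ of $Z(\kappa_0)$ is lift-convex, and the convex sets $\pi_1(W)$ and $\pi_1(\tilde V_0)$ are disjoint. Separating them gives a non-constant $\tilde G_1$-invariant function $f$, affine in $\hat x$, with $f\le0$ on $\tilde V_0$ and $f\ge0$ on $W$. It vanishes at $e$, so
$$f(x)=2\langle x-e,w\rangle+\kappa_1|x-e|^2 .$$
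Since $f\ge0$ on $W$ near $e$, the vector $w$ is a non-negative multiple of $\nu$. If $w=0$, then $\kappa_1>0$ and $\tilde V_0=\{e\}$, which was excluded. So we may normalize to $w=\nu$. On the boundary of $W$ we have $f=(\kappa_1-\kappa_0)|x-e|^2\ge0$. Thus $\kappa_1\ge\kappa_0$, and the claim follows.

Take first $\nu=(e-o)/r$ and $\kappa_0=1/r$. Then $Z(\kappa_0)=\{|x-o|\le r\}$, and $c(\kappa)$ runs along the segment from $o$ to $e$ as $\kappa$ increases from $\kappa_0$. Take next $\nu=(o-e)/r$ and $\kappa_0=-1/r$. Then $Z(\kappa_0)=\{|x-o|\ge r\}$, and $c(\kappa)$ runs along the exterior arc. Lemma \ref{range} completes the proof. \qed

\section{The global minimum in terms of polygonal arcs}

It remains to understand the chains which close in $\R^4$ but not in $\R^3$. Write
$$\sigma(p,q,s)=\min\{p+q-s,\ p-q+s,\ -p+q+s\}$$
for the slack in the triangle inequalities. Let $A_k$ and $A_{k+1}$ be skew. For $a\in A_k$, let $I_k(a)$ be the interval of $(o;A_1,\dots,A_{k-1};a)$. For $b\in A_{k+1}$, let $J_k(b)$ be the interval of $(b;A_{k+2},\dots,A_n;e)$. Define
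\begin{equation}\label{lambda}
\lambda_k=\inf\big\{\sigma(p,q,|a-b|):\ a\in A_k,\ b\in A_{k+1},\ p\in I_k(a),\ q\in J_k(b)\big\}.
\end{equation}
Since $\sigma$ is concave, only the end-points of the two intervals matter.

By Lemma \ref{range}, $I_k(a)$ is the set of distances from $a$ to $\tilde U_k$, and also to $\bar U_k$. Likewise, $J_k(b)$ is the set of distances from $b$ to $\tilde V_k$, and also to $\bar V_k$.

\begin{lemma}\label{weak}
$\lambda_k\le{\rm dist}(\bar U_k,\bar V_k)\le\mu$.
\end{lemma}

\pf Let $x\in\bar U_k$ and $y\in\bar V_k$. The lines joining a point $a\in A_k$ to a point $b\in A_{k+1}$ cover a dense subset of $\R^3$. For $z$ on such a line, $\sigma(|z-a|,|z-b|,|a-b|)=0$. Hence
$$\lambda_k\le\sigma(|x-a|,|y-b|,|a-b|)\le|x-z|+|y-z| .$$
Letting $z$ tend to $y$ gives the first inequality. The second is clear. \qed

\begin{theorem}\label{formula}
The minimum reach is the largest of $\ell$ and the numbers $\lambda_k$ attached to the skew pairs of consecutive hinges.
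\end{theorem}

\pf By Corollary \ref{ends} and Lemma \ref{weak}, we may assume $\ell=0<\mu$, and we must find a skew pair with $\lambda_k\ge\mu$.

{\em Choice of the body.} Let $N_k$ be the open $\mu$-neighborhood of $U_k$ in $\R^3$, so that $N_k=G_kN_{k-1}$. It is connected and misses $V_k$. By Lemma \ref{boundary}, it is either contained in $\bar V_k$ or disjoint from it. The first alternative holds for $k=0$, because $\ell=0$ means $o\in\bar V_0$. The second holds for $k=n-1$, because $\bar V_{n-1}$ is a circle or a point. So there is $k$, with $1\le k<n$, for which $N_{k-1}\subset\bar V_{k-1}$ and $N_k\cap\bar V_k=\emptyset$. Since $\bar V_{k-1}$ is $G_k$-invariant, we obtain
\begin{equation}\label{switch}
N_k\subset\tilde G_k\tilde V_k,\qquad N_k\cap\tilde V_k=\emptyset .
\end{equation}

{\em All pairs of orbits meet.} For $(x,y)\in N_k\times\tilde V_k$, consider the orbits $\tilde G_kx$ and $\tilde G_{k+1}y$. They never have a common point in $\R^3$, since it would belong to $N_k\cap\tilde V_k$. By the inclusion in (\ref{switch}), for some pair they have a common point in $\R^4$. By (A), the hinges $A_k,A_{k+1}$ must be skew.

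By (B), the coordinates $(\pi_k(x),\pi_{k+1}(y))$ define a point which depends continuously on $(x,y)$. We have just seen that it is never on $\partial{\cal P}$ and is sometimes in ${\cal P}$. As $N_k\times\tilde V_k$ is connected, it is always in ${\cal P}$. So the two orbits always have a common point $z$. The triangle $a\,b\,z$ gives
\begin{equation}\label{triangle}
\sigma(|x-a|,|y-b|,|a-b|)\ge0
\end{equation}
for all $x\in N_k$, $y\in\tilde V_k$, $a\in A_k$ and $b\in A_{k+1}$.

{\em The slack is at least $\mu$.} Points of $A_k$ are fixed by $\tilde G_k$, so (\ref{switch}) shows that $A_k$ misses $N_k$. By Lemma \ref{boundary}, it misses the boundary of $\bar U_k$. Being connected and unbounded, it misses $\bar U_k$ altogether. For $a\in A_k$, the nearest and farthest points of $\bar U_k$ therefore lie in the connected set $U_k$. Hence every $p\in I_k(a)$ is the distance from $a$ to a point of $U_k$. Moreover $p\ge\mu$, because $a\notin N_k$.

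It follows that $|x-a|$ in (\ref{triangle}) takes every value in $(p-\mu,p+\mu)$, while $|y-b|$ independently takes every value $q\in J_k(b)$. Each of the three linear forms defining $\sigma$ has coefficient $\pm1$ on its first argument. Therefore $\sigma(p,q,|a-b|)\ge\mu$. \qed

We can now finish the proof of the result announced in the introduction.

{\em Proof of the Global Minimum Theorem:}\ The formula is Theorem \ref{formula}. Condition (i) gives $r=\ell\le\mu$ by Proposition \ref{order}, and (ii) gives $r\le\lambda_k\le\mu$. Thus both are sufficient.

Conversely, let $r=\mu>0$, and use this configuration to define the sets of Section 1. If $r=\ell$, then (i) holds. Otherwise $r=\lambda_k$ for some skew pair. Since $o\in\bar U_k$ and $e\in\bar V_k$, Lemma \ref{weak} gives
$${\rm dist}(o,\bar V_k)={\rm dist}(e,\bar U_k)=r .$$
By Lemma \ref{range}, the intervals of $(o;A_{k+1},\dots,A_n;e)$ and $(o;A_1,\dots,A_k;e)$ both begin at $r$. Proposition \ref{order}, applied to these two chains, gives (ii). \qed

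{\bf Remarks:}\ (i) When there are no skew pairs, we recover the criterion of \cite{BS} for global minima of panel-and-hinge chains in $\R^3$.

(ii) Letting $o$ vary gives an exact description of the workspace of any revolute arm: $o$ can be reached if and only if $\ell=0$ and all $\lambda_k\le0$.

(iii) The second case of the theorem describes linked circles. Take $A_1=\{(0,0,t)\}$, $A_2=\{(1,t,0)\}$, $o=(1,0,0)$ and $e=(2,0,0)$. Head and tail trace two linked unit circles, and the squared distance is $1+2(1-\cos s)(1+\cos t)$ in terms of the two angles. The given configuration is a global minimum, and the exterior arc meets $A_2$ before $A_1$.

\section{The complexity of the global minimum}

A {\em rational chain} is given by rational marked points and rational points spanning each hinge, written in binary. The problem {\sc Partition} asks, for positive integers $\alpha_1,\dots,\alpha_m$, whether $\sum\pm\alpha_j=0$ for some choice of signs. It is NP-complete \cite{K}.

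\begin{theorem}\label{hard}
From an instance of {\sc Partition} one can compute, in polynomial time, a rational chain in $\R^3$ and a rational $\gamma>0$ such that $\mu=0$ if the instance is solvable and $\mu\ge\gamma$ otherwise. In particular, deciding whether $\mu=0$ is NP-hard.
\end{theorem}

We shall build two arms. The support function of each workspace stays below a parabola and comes close to it in $2^m$ prescribed directions. The two sets of directions intersect exactly when the instance is solvable, and one linking body detects this.

The use of repeated doubling to create exponentially many classes of shortest paths goes back to Canny and Reif \cite{CR}, and iterated folds appear in \cite{BN}. Here there are no obstacles. The main difficulty is that each fold introduces a multiple of $|t|$, which has to be cancelled by convex terms.

\subsection{Cancelling a corner}

Put $\rho(x,t)=\sqrt{1-2xt+t^2}$ for $|x|\le1$. This function is convex and $1$-Lipschitz in $t$.

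\begin{lemma}\label{screen}
Let $N\ge2$, and let $\Omega\ge2^{N+1}N^3$ be rational. One can compute in polynomial time a polynomial $w$ of degree less than $2N$, with $0\le w\le2\Omega$ on $[-1,1]$, such that $H(t)=\int_{-1}^1w(x)\rho(x,t)\,dx$ satisfies
$$|t|+H(t)=2\Omega-1+\tfrac23\Omega t^2-E(t),$$
where $E$ is $C^1$ away from $0$ and:

(a) $E\ge0$ everywhere, and $E(t)\ge t^2$ for $|t|\ge2$;

(b) $E(t)$ and $|E'(t)|$ are at most $2(1-t^2)^{N-1}$ when $0\le1-t^2\le\frac12$.
\end{lemma}

\pf For the Legendre polynomials $P_k$, the generating function gives $\int P_k/\rho\,dx=2t^k/(2k+1)$ when $|t|<1$. Write $\rho=(1+t^2-2xt)/\rho$ and use the recurrence $(2k+1)xP_k=(k+1)P_{k+1}+kP_{k-1}$. We get
$$(k+\tfrac12)\int_{-1}^1P_k\,\rho\,dx=\frac{t^{k+2}}{2k+3}-\frac{t^k}{2k-1},\qquad|t|\le1 .$$
Let $K_i$ be the sum of $(k+\frac12)P_k$ over the even $k<2i$. Then $|K_i|\le i^2$ on $[-1,1]$, and $\int K_i\rho\,dx=1+t^{2i}/(4i-1)$ for $|t|\le1$.

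In the expansion $\sqrt{1-y}=1-\sum_{k\ge1}c_ky^k$ we have $c_1=\frac12$, $0<kc_k\le\frac12$ and $\sum c_k=1$. Put
$$p(t)=1-\sum_{k=1}^{N-1}c_k(1-t^2)^k=\sum_{i=0}^{N-1}p_it^{2i},\qquad\omega=\sum_{i=1}^{N-1}(4i-1)p_iK_i .$$
Since $\sum_{i\ge1}|p_i|\le2^{N-1}$, we have $|\omega|\le\Omega$. Since $p(1)=p'(1)=1$,
$$\int\omega\rho\,dx=p(t)+2p'(1)-p(1)=p(t)+1,\qquad|t|\le1 .$$
Take $w=\Omega-\omega$. Then $H$ is $C^1$, by dominated convergence. For $|t|\le1$ we find $E(t)=p(t)-|t|=\sum_{k\ge N}c_k(1-t^2)^k$. This is non-negative and satisfies (b). For $|t|\ge1$, the identity $\rho(x,t)=|t|\rho(x,1/t)$ gives
$$E(t)=\frac{2\Omega(|t|-1)^3}{3|t|}+\big(|t|\,p(1/t)-1\big).$$
Both terms are non-negative. For $|t|\ge2$, the first is at least $\Omega t^2/12\ge t^2$. \qed

\subsection{A convex model}

Given the instance, put
$$N=4m+4,\qquad B=10^N\sum\alpha_j,\qquad q=B-1,\qquad\Omega=\frac{3q^2}{4B}.$$
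Then $\Omega\ge B/2\ge2^{N+1}N^3$, so Lemma \ref{screen} applies. We make the following construction twice, once with $\theta_j=B^{2j}$ and once with $\theta_j=B^{2j}+\alpha_jB^j$. Objects belonging to the second choice will carry a prime.

Put $\tau_0=0$ and, for $1\le j\le m$,
$$\tau_j=\theta_j+B\tau_{j-1},\quad\beta_j=\tau_j-\theta_j/B,\quad\kappa_j=\beta_j+\theta_j,\quad\varphi_j(t)=(|t|-\theta_j)/B .$$
Note that $B^{2j}\le\tau_j\le2B^{2j}$. Define the convex functions
$$T_j(s,t)=\kappa_j(s-\beta_j)+\tfrac12\big(|s-\beta_j|+|t|\big)^2+\tau_j^2H(t/\tau_j),$$
$$\Phi_u(t_0,\dots,t_m)=\tfrac12t_0^2+\sum_{j=1}^mT_j(t_{j-1},t_j)-ut_m .$$
We have $\kappa_j\le2\tau_j$, $\sum\tau_j\le2\tau_m$, $H\ge0$ and $H(0)\le3B$. Hence, for ${\bf t}=(t_0,\dots,t_m)$,
\begin{equation}\label{coercive}
\Phi_u({\bf t})-\Phi_u(0)\ge\tfrac12|{\bf t}|^2-(4\tau_m+|u|)\,|{\bf t}|-8B\tau_m^2 .
\end{equation}
In particular, $F(u)=\min\Phi_u$ exists.

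Substituting the identity of Lemma \ref{screen} and expanding the squares gives
$$T_j(s,t)=C_j+\tfrac q2(t^2-s^2)+\tfrac B2\big(s-\varphi_j(t)\big)^2+2(s-\beta_j)_+|t|-\tau_j^2E(t/\tau_j),$$
where $x_+=\max(x,0)$ and $C_j=\frac12\beta_j^2-\kappa_j\beta_j+(2\Omega-1)\tau_j^2-\theta_j^2/(2B)$. With $C=\sum C_j$, the sum telescopes:
\begin{equation}\label{telescope}
\begin{split}
\Phi_u={}&C-\frac{u^2}{2q}+\frac q2\Big(t_m-\frac uq\Big)^2-\frac{q-1}2\,t_0^2+\frac B2\sum_j\big(t_{j-1}-\varphi_j(t_j)\big)^2\\
&+\sum_j\Big[2(t_{j-1}-\beta_j)_+|t_j|-\tau_j^2E(t_j/\tau_j)\Big].
\end{split}
\end{equation}
Let $S_j$ be the set of numbers $\sum_{i\le j}\pm B^{j-i}\theta_i$, with $S_0=\{0\}$.

\begin{lemma}\label{model}
For every $u$,
$$F(u)\le C-\frac{u^2}{2q}-\frac{q-1}2\Big(B^{-m}\,{\rm dist}(u/q,S_m)\Big)^2 .$$
If $u/q\in S_m$, then $F(u)\ge C-u^2/(2q)-1$.
\end{lemma}

\pf We evaluate (\ref{telescope}) at the point ${\bf t}$ given by $t_m=u/q$ and $t_{j-1}=\varphi_j(t_j)$. Here $t_{j-1}-\beta_j=|t_j|/B-\tau_j$. If this is positive, then $|t_j|\ge2\tau_j$ and
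$$2(t_{j-1}-\beta_j)|t_j|\le t_j^2\le\tau_j^2E(t_j/\tau_j).$$
So every bracket in (\ref{telescope}) is non-positive. Since $t_j=\pm(\theta_j+Bt_{j-1})$, we also have ${\rm dist}(t_m,S_m)\le B^m|t_0|$. This proves the upper bound.

Suppose $t_m\in S_m$. As $\theta_j>B\tau_{j-1}$, we get $t_j\in S_j$ for all $j$. Thus $t_0=0$ and, for $j\ge1$,
$$\tau_j-2B\tau_{j-1}\le|t_j|\le\tau_j,\qquad 0\le1-(t_j/\tau_j)^2\le8/B .$$
By Lemma \ref{screen}(b), $E$ and $|E'|$ at $t_j/\tau_j$ are at most $\epsilon=B^{2-N}$. The terms $(t_{j-1}-\beta_j)_+$ vanish near ${\bf t}$. Hence $\Phi_u$ is differentiable at ${\bf t}$, with
$$\Phi_u({\bf t})\ge C-\frac{u^2}{2q}-2\tau_m^2\epsilon,\qquad|\nabla\Phi_u({\bf t})|\le2\tau_m\epsilon .$$
Since $|u|\le B\tau_m$, (\ref{coercive}) shows that a minimizer has norm at most $3B\tau_m$. It therefore lies within $4B\tau_m$ of ${\bf t}$. By convexity, $F(u)$ falls below $C-u^2/(2q)$ by at most $10B\tau_m^2\epsilon\le40/B\le1$. \qed

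The sets $B^{-m}S_m$ and $B^{-m}S'_m$ consist of the integers $\sum\pm B^j$ and $\sum\pm(B^j+\alpha_j)$, respectively. Since $B>\sum\alpha_j$, two such numbers can be equal only if they use the same signs. So the sets intersect exactly when the instance is solvable. Otherwise they are at distance at least $1$, and the squared distances from any point to the two sets add up to at least $\frac12$. We have obtained:

\begin{corollary}\label{gap}
Let $\Psi(u)=F(u)+F'(u)+u^2/q-C-C'+4$. If the instance is solvable, then $\Psi(u)\ge2$ for some $|u|\le B\tau_m$. Otherwise $\Psi(u)\le-2$ for all $u$.
\end{corollary}

\subsection{Realizing the model by hinges}

Let $\delta=2^{-D}$. The constants implied by $O(\cdot)$ below are independent of $D$, and are bounded by $2$ to a fixed polynomial in the size of the instance. Consequently, every requirement that $\delta$ be small is met by a polynomially bounded $D$.

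We first replace $H$ by a finite sum. Consider the $2D$ intervals
$$\pm[1-2^{1-i},\,1-2^{-i}],\qquad 1\le i\le D .$$
On each, apply Gauss--Legendre quadrature with $N+D$ nodes. This rule has positive weights and is exact in degrees less than $2(N+D)$. Absorbing $w$ into the weights, we get nodes $x_l\in(-1,1)$ and weights $w_l\ge0$, with $\sum w_l\le4\Omega$, such that
\begin{equation}\label{quadrature}
\sum_lw_l\,\rho(x_l,t)=H(t)+O\big(\delta(1+|t|)\big).
\end{equation}
Indeed, $\rho=\sqrt{1+t^2}\,\sqrt{1-\zeta x}$ with $|\zeta|\le1$. The second factor is holomorphic and bounded by $\sqrt2$ in the unit disc. For each interval, this disc contains the concentric disc whose radius is three times the half-length. So on each interval the factor is within $3^{1-D}$ of a polynomial of degree less than $D$, and the rule is exact for $w$ times that polynomial. The omitted part of $[-1,1]$ has length $2\delta$.

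To describe an arm, we give every hinge a unit-speed parameter and specify consecutive hinges up to a rigid motion. The pieces are then assembled by matching parametrized lines. The {\em cost} of a piece is the length of the shortest transversal from parameter $s$ on its first hinge to parameter $t$ on its last.

{\bf Start.} The marked point is at distance $1$ from the first hinge, with its foot at parameter $0$. The cost is $\sqrt{1+t^2}$.

{\bf Fold $j$.} With $\xi=s-\delta\beta_j$ and $\chi=\sqrt{1-\delta^2\kappa_j^2}$, the three hinges are
$$s\mapsto\xi\,(\chi,0,-\delta\kappa_j),\qquad\mbox{the third coordinate axis},\qquad t\mapsto(t,0,1).$$
Unfolding about the middle hinge shows that the square of the cost is
\begin{equation}\label{fold}
(1+\delta\kappa_j\xi)^2+(\chi|\xi|+|t|)^2=1+2\delta\kappa_j\xi+\xi^2+2\chi|\xi t|+t^2 .
\end{equation}

{\bf Screen $(j,l)$.} With $\varepsilon=\frac12\delta\tau_jw_l$, the two hinges are
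$$s\mapsto(s-\delta\tau_jx_l)\big(\sqrt{1-\varepsilon^2},-\varepsilon,0\big),$$
$$t\mapsto(t-\delta\tau_jx_l)\big(\sqrt{1-\varepsilon^2},\varepsilon,0\big)+\Big(0,0,2\varepsilon\delta\tau_j\sqrt{1-x_l^2}\Big).$$
The square of the cost is
\begin{equation}\label{screencost}
(1-\varepsilon^2)(t-s)^2+\Big[\delta^2\tau_j^2w_l\,\rho\Big(x_l,\frac{s+t}{2\delta\tau_j}\Big)\Big]^2 .
\end{equation}

The arm consists of the start followed, for $j=1,\dots,m$, by fold $j$ and then all the screens $(j,l)$. {\em Series $j$} consists of the last hinge of fold $j$ and the hinges of these screens. Series $0$ is the first hinge alone.

Let $U$ be the set of positions of the marked point, seen from a body attached beyond the last hinge. It is compact, connected and invariant under rotation about that hinge. Take the origin at parameter $0$ on the hinge, and let $v$ be its direction. For a unit vector $\nu$ with $\langle\nu,v\rangle=-\eta$, put $h(\eta)=\max_{x\in U}\langle x,\nu\rangle$.

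Apply the formula $M=L$ with $-r\nu$ as the second marked point. As $r\to\infty$, the function $|x+r\nu|-r$ decreases to $\langle x,\nu\rangle$, uniformly on compact sets. Therefore
\begin{equation}\label{support}
h(\eta)=\inf\big(\mbox{total cost}-\eta\cdot\mbox{last parameter}\big),
\end{equation}
where the infimum is over all choices of parameters.

\begin{lemma}\label{arm}
For $|\eta|\le1$,
\begin{equation}\label{far}
h(\eta)\le m+1-\tfrac12\eta^2+O(\delta|\eta|+\delta^2).
\end{equation}
For any given bound $K=O(1)$ and all $|u|\le K$,
\begin{equation}\label{near}
h(\delta u)=m+1+\delta^2F(u)+O(\delta^3).
\end{equation}
\end{lemma}

\pf For (\ref{far}), use in (\ref{support}) the parameter $\eta$ throughout series $m$, and $0$ in the other series. The last fold costs at most $1+\frac12\eta^2+O(\delta|\eta|+\delta^2)$. The start and the other folds cost $1+O(\delta^2)$ each. The screens cost $O(\delta|\eta|+\delta^2)$ in total.

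Now let $\eta=\delta u$. Suppose that series $j$ has parameter $\delta t_j$ throughout, where ${\bf t}=O(1)$. By (\ref{quadrature}), (\ref{fold}) and (\ref{screencost}), the expression in (\ref{support}) equals
\begin{equation}\label{expansion}
m+1+\delta^2\Phi_u({\bf t})+O(\delta^3).
\end{equation}
A minimizer of $\Phi_u$ is $O(1)$ by (\ref{coercive}). This proves the upper bound in (\ref{near}).

For the lower bound, we need only consider parameters for which the expression is at most $m+1+O(\delta^2)$. Let $\delta t_j$ be the parameter on the first hinge of series $j$. Let $y=\max|\delta t_j|$, and let $\Sigma$ be the total cost of the screens.

A screen costs at least $\frac12|t-s|$, so parameters in one series differ by at most $2\Sigma$. By (\ref{fold}), fold $j$ costs at least $\sqrt{1+\delta^2t_j^2}-\delta^2\kappa_j^2$. Hence
$$\sqrt{1+y^2}-1+\Sigma\le\delta K(y+2\Sigma)+O(\delta^2).$$
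We have $\sqrt{1+y^2}-1\ge\frac13\min(y,y^2)$, and we may assume $\delta K\le\frac14$. It follows that $y=O(\delta)$ and $\Sigma=O(\delta^2)$.

Thus ${\bf t}=O(1)$, and all parameters in series $j$ are $\delta t_j+O(\delta^2)$. Drop the first term of (\ref{screencost}), which can only lower the cost. Replacing the parameters by $\delta t_j$ then changes the expression by $O(\delta^3)$, because $\rho$ is Lipschitz and $\sum w_l\le4\Omega$. So (\ref{expansion}) is also a lower bound. \qed

\subsection{Linking the two arms}

{\em Proof of Theorem \ref{hard}:}\ Let $U,U'$ and $h,h'$ belong to the two arms. By (\ref{far}), the points of $U$ and $U'$ have norm $O(1)$. Write $e_1,e_2,e_3$ for the standard basis. Place $U$ so that $v=e_3$, and $U'$ so that $v'=-e_3$. The planar set
$$\Delta=\{(x_1-x'_1,\ x_3-x'_3):\ x\in U,\ x'\in U'\}$$
has support function $h(\eta)+h'(\eta)$ in the directions $(\pm\sqrt{1-\eta^2},-\eta)$.

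We compare $\Delta$ with the centered solid ellipse ${\cal E}$ whose semi-axes are
$$a=2m+2+\delta^2(C+C'-4),\qquad b=\sqrt{a^2-2a/q}.$$
Its support function is $h_{\cal E}(\eta)=\sqrt{a^2-2a\eta^2/q}$. This equals $a-\eta^2/q+O(\eta^4)$, and is always at least $a-2\eta^2/q$. By (\ref{far}), we can choose $K=O(1)$, with $K\ge B\tau_m$, so that
\begin{equation}\label{outer}
(h+h'-h_{\cal E})(\eta)\le-\tfrac12\eta^2\le-\delta^2\qquad\mbox{for }K\delta\le|\eta|\le1 .
\end{equation}
For the remaining directions, (\ref{near}) gives
\begin{equation}\label{inner}
(h+h'-h_{\cal E})(\delta u)=\delta^2\Psi(u)+O(\delta^3),\qquad|u|\le K .
\end{equation}

Put $R=\delta^{-3}$. Let $g$ be the rotation about the first coordinate axis by the angle $\psi=\arcsin(b/R)$, followed by the translation $ae_1$. Let $Z$ be the third coordinate axis. Our chain consists, in order, of:
\begin{itemize}
\item the first arm, translated by $Re_1$;
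\item the two hinges $Z$ and $gZ$;
\item the second arm in reverse order, translated by $Re_1$ and then moved by $g$.
\end{itemize}

Hold the body between $Z$ and $gZ$ fixed. The head then ranges over the circles about $Z$ through $Re_1+x$, with $x\in U$. The tail ranges over the circles about $gZ$ through $g(Re_1+x')$, with $x'\in U'$. A point $y$ lies on both circles when
$$y_3=x_3,\qquad-y_2\sin\psi+y_3\cos\psi=x'_3,$$
$$|y|^2=|Re_1+x|^2,\qquad|y-ae_1|^2=|Re_1+x'|^2 .$$
The first two equations, together with the difference of the last two, determine $y$:
$$y=R\Big(\frac{x_1-x'_1}a,\ \frac{x_3-x'_3}b,\ 0\Big)+O(1).$$
So the circles meet exactly at the zeros of the continuous function
\begin{equation}\label{Q}
Q(x,x')=\frac{|y|^2-|Re_1+x|^2}{R^2}=\Big(\frac{x_1-x'_1}a\Big)^2+\Big(\frac{x_3-x'_3}b\Big)^2-1+O(\delta^3).
\end{equation}
This computation is valid for any $x,x'$ of norm $O(1)$.

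Suppose the instance is solvable. By Corollary \ref{gap} and (\ref{inner}), some point of $\Delta$ is at distance at least $\delta^2$ from ${\cal E}$. There $Q>0$. On the other hand, rotational invariance lets us choose $x_1=x'_1=0$. Then $|x_3-x'_3|\le b-\frac12$, by (\ref{outer}) with $\eta=\pm1$, and so $Q<0$. Since $U\times U'$ is connected, $Q$ has a zero and $\mu=0$.

Suppose the instance is not solvable. By Corollary \ref{gap}, (\ref{outer}) and (\ref{inner}), the $\delta^2$-neighborhood of $\Delta$ lies in ${\cal E}$. If $\mu<\delta^2/2$, there would be a point $x$ within $\delta^2/2$ of $U$, and a point $x'\in U'$, whose circles meet. But (\ref{Q}) gives $Q(x,x')\le-\delta^2/(2a)+O(\delta^3)<0$. Hence $\mu\ge\gamma=\delta^2/2$.

It remains to make the chain rational. The number of hinges is polynomial. All the data, including the quadrature nodes and weights, can be approximated within $\delta^{10}$ in polynomial time. In the description of each piece and of $g$, replace the translations by such rational approximations. Replace each cosine--sine pair by an equally close rational point of the unit circle.

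This moves $U$ and $U'$ by $O(\delta^9)$ in Hausdorff distance, and preserves their connectedness and rotational invariance. So (\ref{far}), (\ref{near}) and (\ref{Q}) remain valid, and the argument applies to the new chain. Its hinges are placed by products of polynomially many rational rigid motions, so their coordinates have polynomial size. \qed

{\bf Remark:}\ The reduction uses numbers with polynomially many digits. It excludes, unless P${}={}$NP, the computation of $\mu$ within $2^{-p}$ in time polynomial in $p$ and the input size. We claim neither strong NP-hardness nor membership in NP.

\section{Variations in higher dimensions}

We return to the maximum, now in $\R^d$. Transversals and $L$ are defined as before, and clearly $M\le L$. If $M=L$, a shortest transversal must be straight in every maximal configuration. If $M<L$, no transversal is ever straight. So the ordering criterion characterizes the global maxima of a chain exactly when $M=L$.

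Call two hinges {\em transverse} if their direction spaces together span $\R^d$. This is impossible for $d\le3$, and for consecutive hinges of a panel-and-hinge chain. For $d\ge4$ it is the generic situation.

\begin{theorem}\label{higher}
(a) If no two consecutive hinges are transverse, then $M=L$.

(b) For any two transverse hinges $A_1,A_2$, there are marked points for which $M<L$. The inequality persists under small perturbations of the chain.

(c) For every fixed $d\ge4$, it is NP-hard to decide whether $M^2$ is at least a given rational number, for a rational chain in $\R^d$.
\end{theorem}

\pf (a) We complete the straightening argument of \cite{BS}, which needs an additional step when an edge has length zero. Let $a_0=o,a_1,\dots,a_n,a_{n+1}=e$ be a shortest transversal. The subgradient condition for a minimum gives vectors $u_0,\dots,u_n$ with
$$|u_i|\le1,\qquad a_{i+1}-a_i=|a_{i+1}-a_i|\,u_i,\qquad u_{i-1}-u_i\perp A_i .$$
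If $|u_i|<1$, the corresponding edge has length zero. By hypothesis, some non-zero vector is orthogonal to the one or two hinges of the body containing this edge. Adding a multiple of it to $u_i$ makes $|u_i|=1$ and preserves all the conditions.

Once all the $u_i$ are unit vectors, some rotation about $A_i$ takes $u_i$ to $u_{i-1}$. In the configuration given by these rotations, every edge is a non-negative multiple of $u_0$. Hence $M=L$.

(b) Transverse hinges have a common point, which we take as the origin. Choose unit vectors $o\in A_1^\perp$ and $e\in A_2^\perp$. Seen from the middle body, the marked points trace the unit circles of these two planes. The planes meet only at the origin, so the points are never antipodal. Therefore
$$M<2={\rm dist}(o,A_1)+{\rm dist}(e,A_2)\le L .$$
Both $M$ and the two distances depend continuously on the chain.

(c) Take the chain and the number $\gamma$ of Theorem \ref{hard}, with $\R^3\subset\R^4$. Let $c=(0,0,0,-T)$, and replace each hinge $A_i$ by the plane spanned by $A_i$ and $c$. This plane contains $A_i$ and makes an angle $O(1/T)$ with $A_i\times\R$. Here the implied constants are at most exponential in a polynomial of the size of the chain.

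Rotations by the same angle about the two planes differ by $O(1/T)$ on a ball containing all intermediate positions of the tail. Since rotations are isometries, these errors merely add up along the chain. The new minimum reach $\mu^*$ therefore satisfies $|\mu^*-\mu|\le\gamma/4$, for an integer $T$ with polynomially many digits.

Now move the head to $o^*=2c-o$. All hinges pass through $c$, so every position $x$ of the tail satisfies
$$|x-o^*|^2+|x-o|^2=2|e-c|^2+2|o-c|^2 .$$
Call this rational constant $\Gamma$. The maximum reach from $o^*$ is given by $M^2=\Gamma-(\mu^*)^2$. Thus $M^2\ge\Gamma-\gamma^2/4$ exactly when the instance of {\sc Partition} is solvable. For $d>4$, take the product of every hinge with $\R^{d-4}$. \qed

Taking products likewise extends Theorem \ref{hard} to every $d\ge3$. For general body-and-hinge chains, the maximum reach is thus given by a convex program up to dimension three and is NP-hard from dimension four on, while the minimum reach is NP-hard from dimension three on.

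\end{document}
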